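\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dev}{\operatorname{dev}}

\title{Flexibility of graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider correspondence colorings of a graph of treewidth $k\ge 2$, some of whose vertices request a color.
It is known that with $k+2$ colors, a constant fraction of the requests can be granted.
We prove that with $k+1$ colors the fraction can be polynomially small.
For list coloring, we show that $k+1$ colors per vertex do suffice in $k$-trees whose adjacent lists differ in at most one color.
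\end{abstract}

\section{Introduction}

A graph of treewidth $k$ can be colored greedily with $k+1$ colors, and the greedy procedure can start at any vertex.
Thus the color of any one vertex can be prescribed. We study how much freedom remains when many vertices ask for
a color at the same time.

Let $[q]=\{1,\ldots,q\}$. A \emph{$q$-correspondence assignment} $M$ for a graph $G$ gives to each edge $uv$ two mutually
inverse permutations $\pi_{uv}$ and $\pi_{vu}$ of $[q]$. An \emph{$M$-coloring} is a function $\varphi:V(G)\to[q]$ with
$\varphi(v)\neq\pi_{uv}(\varphi(u))$ for all edges $uv$. This notion of Dvo\v{r}\'ak and Postle~\cite{DP} generalizes
coloring from lists of size $q$: number the colors of each list, and choose the permutations so that they match equal colors.
A \emph{$k$-tree} is a graph built from $K_k$ by repeatedly adding a vertex whose neighborhood is a clique of size $k$.
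The graphs of treewidth at most $k$ are the subgraphs of $k$-trees.

The following definitions were introduced for list assignments by Dvo\v{r}\'ak, Norin and Postle~\cite{DNP}.
A \emph{request} $r$ selects a color $r(v)$ for each vertex $v$ of a set $\dom(r)\subseteq V(G)$.
A graph with a list or correspondence assignment is \emph{$\eps$-flexible} if for each request $r$, some coloring agrees with $r$
on at least $\eps|\dom(r)|$ vertices. It is \emph{weighted $\eps$-flexible} if it has a random coloring in which each vertex
receives each of its colors with probability at least $\eps$. By linearity of expectation, the second property implies the first.

For graphs of bounded width, the following is known.
\begin{itemize}
\item Bradshaw, Masa\v{r}\'ik and Stacho~\cite{BMS} proved that graphs of treewidth two with lists of size three are
weighted $\frac13$-flexible. This answered a question of Choi et al.~\cite{Choi} on outerplanar graphs.
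For larger treewidth $k$, they obtained flexibility for certain structured assignments of lists of size $k+1$.
\item Cambie and Cames van Batenburg~\cite{CC} proved that graphs of \emph{pathwidth} $k$ are weighted $\frac1{k+1}$-flexible
with every $(k+1)$-correspondence assignment.
\item They also proved that $k$-degenerate graphs, and hence graphs of treewidth $k$, are weighted $2^{-(k+1)}$-flexible with every
$(k+2)$-correspondence assignment. This strengthens a result of~\cite{DNP}.
\end{itemize}
Flexibility of correspondence colorings of sparse multigraphs was studied by Bradshaw, Choi and Kostochka~\cite{BCK}.

The closest earlier work to ours is an example in~\cite{CC}, showing that the pathwidth theorem becomes false if pathwidth is replaced by treewidth.
That statement concerns the extremal constant $\frac1{k+1}$, and leaves open whether a smaller constant works.

\begin{problem}\label{prob}
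Given $k$, is there $\eps>0$ such that all graphs of treewidth at most $k$ are $\eps$-flexible with
\begin{itemize}
\item[(a)] every assignment of lists of size $k+1$,
\item[(b)] every $(k+1)$-correspondence assignment?
\end{itemize}
\end{problem}

Part (a) is the case left open in~\cite{BMS}. Part (b) is its correspondence version; we do not know whether it has been stated explicitly before.
The answer to both is positive for forests. We settle part (b) in the negative for all other values of $k$.

\begin{theorem}\label{thm-main}
For each $k\ge2$ there exists $\gamma>0$ such that for infinitely many $n$, some $n$-vertex $k$-tree with a
$(k+1)$-correspondence assignment is not $n^{-\gamma}$-flexible.
\end{theorem}

Since one request can always be granted, the decay cannot be faster than polynomial.
Together with the theorem of~\cite{CC} on degenerate graphs, we obtain the exact threshold.

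\begin{corollary}
For $k\ge2$, the least $q$ for which there is $\eps>0$ such that all graphs of treewidth at most $k$ are $\eps$-flexible with every
$q$-correspondence assignment is $k+2$.
\end{corollary}

For $k=2$ we find the optimal exponent, and the examples are outerplanar.
Thus the question of Choi et al.\ has opposite answers for lists and for correspondences.

\begin{theorem}\label{thm-outer}
For each $h\ge1$, there is a maximal outerplanar graph on $3\cdot2^h+1$ vertices with a $3$-correspondence assignment and a request $r$,
such that $|\dom(r)|=2^h$ and no coloring agrees with $r$ on two vertices.
\end{theorem}

We do not settle part (a). We do answer it, for all $k$ and with the best possible weighted constant, when adjacent lists are nearly equal.

\begin{theorem}\label{thm-list}
Let $G$ be a chordal graph with clique number at most $q$, and let $L$ be an assignment of lists of size $q$ such that
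$|L(u)\cap L(v)|\ge q-1$ for each edge $uv$. Then $G$ with $L$ is weighted $\frac1q$-flexible.
\end{theorem}

In particular, a graph of treewidth $k$ is weighted $\frac1{k+1}$-flexible whenever its lists have size $k+1$ and are taken from a palette of $k+2$ colors.

\section{Flexibility and random colorings}

In this section we prove Theorem~\ref{thm-list} and give the consequence of flexibility that is used for Theorem~\ref{thm-main}.
As in~\cite{DNP}, we build the random coloring by induction, maintaining a stronger property than the one we need.

Let $G$, $L$ and $q$ be as in Theorem~\ref{thm-list}. A proper $L$-coloring $\varphi$ of a clique $Q$ is \emph{tame} if
$$\Bigl|\varphi(A)\cup\bigcap_{u\in A}L(u)\Bigr|\le q\qquad\text{for every non-empty $A\subseteq Q$.}$$
A restriction of a tame coloring is tame, and every $L$-coloring of a single vertex is tame.

\begin{lemma}\label{lemma-tame}
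Let $Q$ be a clique of $G$ and let $v\in Q$. Each tame coloring $\varphi$ of $Q-v$ has exactly $q-|Q|+1$ tame extensions to $Q$.
\end{lemma}
\begin{proof}
We first show that the lists of $Q$ either have $q-1$ colors in common, or lie in a common set of $q+1$ colors.
This is clear if they are all equal. Otherwise, two of them are $C\cup\{a\}$ and $C\cup\{b\}$ with $|C|=q-1$ and $a\ne b$.
Any further list has the form $C\cup\{c\}$ with $c\notin C\cup\{a,b\}$, or is a subset of $C\cup\{a,b\}$.
A list of the first form shares only $q-2$ colors with a $q$-element subset of $C\cup\{a,b\}$ that does not contain $C$, and the claim follows.

Suppose that all lists of $Q$ contain a set $C$ of size $q-1$. Then a proper coloring of a subset of $Q$ is tame if and only if at most one vertex has a color
outside $C$. Indeed, two such vertices form a set $A$ violating the inequality. If there is at most one, then the set in the inequality is always
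contained in the list of a vertex of $A$. Hence, if $\varphi$ uses a color outside $C$, the choices for $v$ are the $(q-1)-(|Q|-2)$ unused colors of $C$.
Otherwise, they are the $(q-1)-(|Q|-1)$ unused colors of $C$ and the color of $L(v)\setminus C$. Both counts equal $q-|Q|+1$.

Suppose now that $L(u)=U\setminus\{m(u)\}$ for all $u\in Q$, where $|U|=q+1$ and $m(u)\in U$.
A set $A$ then violates the inequality if and only if $m(A)\subseteq\varphi(A)$.
Let $c_0=m(v)$, and as long as $c_i$ is the color of a vertex $u_i\in Q-v$, let $c_{i+1}=m(u_i)$.
If $c_i=c_j$ for some $i<j$, then $\{u_i,\ldots,u_{j-1}\}$ would contradict the tameness of $\varphi$.
So the sequence ends with a color $c_t$ that $\varphi$ does not use.

The color $c_t$ does not give a tame extension. For $t=0$ it is not in $L(v)$, and for $t>0$ the set $\{v,u_0,\ldots,u_{t-1}\}$ would violate the inequality.
Any other unused color $c\in U$ differs from $c_0,\ldots,c_t$, and in particular belongs to $L(v)$.
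Set $\varphi(v)=c$, and suppose that $m(A)\subseteq\varphi(A)$ for a non-empty set $A$. Then $v\in A$, and we successively obtain
$u_0,\ldots,u_{t-1}\in A$ and $c_t\in\varphi(A)$, a contradiction. Thus there are $(q+1)-(|Q|-1)-1=q-|Q|+1$ tame extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-list}]
By Lemma~\ref{lemma-tame}, a uniformly random tame coloring of a clique restricts to a uniformly random tame coloring of each of its subsets.
We prove by induction on $|V(G)|$ that $G$ has a random $L$-coloring whose restriction to every clique is a uniformly random tame coloring.
Applied to cliques of size one, this gives the theorem.

The claim is trivial for the graph with no vertices. Otherwise, since $G$ is chordal, it has a vertex $v$ whose closed neighborhood $Q$ is a clique.
Color $G-v$ by the induction hypothesis, and choose the color of $v$ uniformly among the $q-|Q|+1\ge1$ colors that make the coloring of $Q$ tame.
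The resulting coloring of $Q$ is uniform among the tame ones, and every clique containing $v$ is a subset of $Q$.
\end{proof}

To refute flexibility, we use the greedy covering argument that also appears in the comparison of weighted and unweighted requests in~\cite{DNP}.

\begin{lemma}\label{lemma-cover}
If an $n$-vertex graph with a correspondence assignment is $\eps$-flexible, then it has a set of at most $1+(\ln n)/\eps$ colorings
such that each vertex has color $1$ in at least one of them.
\end{lemma}
\begin{proof}
Choose the colorings one at a time, always requesting color $1$ at the vertices that have not received it yet.
After $t$ steps, at most $(1-\eps)^tn\le e^{-\eps t}n$ such vertices remain. This is less than $1$ for $t=\lfloor(\ln n)/\eps\rfloor+1$.
\end{proof}

\section{Correspondence colorings of $k$-trees}

We begin with the outerplanar case, where the construction is explicit. For general $k$, we show that the permutations can force
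distinct colorings to coincide on a clique, and then use this to show that no small set of colorings has the property in Lemma~\ref{lemma-cover}.

\subsection{Outerplanar graphs}

\begin{proof}[Proof of Theorem~\ref{thm-outer}]
We use the elements of $\mathbb{Z}_3$ as colors. The graph is built from directed edges, called \emph{arcs}, which are arranged in a complete binary tree of depth $h$.
Each arc $e=(u,v)$ has a label $g(e)\in\mathbb{Z}_3$, and we set $\pi_{uv}(c)=c+g(e)$.
Start with one arc of depth $0$ and label $0$. For each arc $e=(u,v)$ of depth less than $h$, add a new vertex $w$ and
the two children $e_1=(u,w)$ and $e_2=(w,v)$ of $e$, with $g(e_1)=g(e)+1$ and $g(e_2)=0$.

Finally, for each arc $e=(u,v)$ of depth $h$, add a vertex $a_e$ adjacent to $u$ and $v$, and a vertex $b_e$ adjacent to $u$ and $a_e$.
Let $\pi_{va_e}(c)=g(e)-1-c$, and put the identity on the other three new edges. The vertex $b_e$ requests the color $0$.
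Each vertex was attached to an edge of the outer face, so the graph is maximal outerplanar. It has $2+(2^h-1)+2\cdot2^h=3\cdot2^h+1$ vertices.

Consider any coloring $\varphi$. For an arc $e=(u,v)$, let
$$s(e)=\varphi(v)-\varphi(u)-g(e)\in\{1,-1\},$$
and call $e$ \emph{positive} if $s(e)=1$. If $e$ has children $e_1$ and $e_2$, then
$$s(e)=s(e_1)+s(e_2)+1.$$
Since $s(e)\ne0$, the children are not both positive, and if one of them is positive, then so is $e$.
By induction, there is at most one positive arc at each depth.

Let $e=(u,v)$ be an arc of depth $h$ that is not positive. Then $\varphi(v)=\varphi(u)+g(e)-1$, and so $\pi_{va_e}(\varphi(v))=-\varphi(u)$.
Hence $\varphi(a_e)\notin\{\varphi(u),-\varphi(u)\}$, which implies that $u$ or $a_e$ has color $0$. In either case $\varphi(b_e)\ne0$.
Therefore, at most one request is granted.
\end{proof}

\subsection{A merging game}

From now on, fix $k\ge2$ and let $q=k+1$. A \emph{state} is a vector $x\in[q]^k$, and a \emph{rule} is a $k$-tuple $\rho=(\rho_1,\ldots,\rho_k)$ of
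permutations of $[q]$. A color is \emph{free} for $x$ under $\rho$ if it differs from $\rho_1(x_1),\ldots,\rho_k(x_k)$.
There is always a free color, and $x$ is \emph{forced} by $\rho$ if there is exactly one.

Consider the following game of a player against an opponent. It starts with three distinct states $x$, $y$ and $z$, and each round has three steps.
\begin{enumerate}
\item The player chooses a rule that forces both $x$ and $y$. Let $c_x$ and $c_y$ be their free colors.
\item The opponent chooses a color $c_z$ that is free for $z$.
\item The player chooses $i\in[k]$, and the entries $x_i$, $y_i$, $z_i$ are replaced by $c_x$, $c_y$, $c_z$, respectively.
\end{enumerate}
The player wins as soon as $z=x$ or $z=y$.

\begin{lemma}\label{lemma-game}
The player can win in at most $2k+2$ rounds.
\end{lemma}
\begin{proof}
We call the triples $(x_j,y_j,z_j)$ \emph{columns}. A column has type $E$ if its entries are equal, and type $D$ if they are pairwise distinct.
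Otherwise it has type $X$, $Y$ or $Z$, according to which entry differs from the other two.
A permutation can map a column to any triple of the same type. So we describe a rule by choosing for each column an \emph{image} of its type.
The order of the columns is irrelevant. In each round, the new column $(c_x,c_y,c_z)$ is added and one old column is deleted.

Columns of type other than $E$ are \emph{active}. Let $a$ be their number. In the first two phases below,
the images of the active columns only use colors from $[a+1]$, and the other $k-a$ columns have the images $(c,c,c)$ for $c=a+2,\ldots,q$.

\medskip\noindent\emph{Phase 1: $a\ge3$ and some active column is not of type $D$.}
We show that the player can make the new column have type $D$.
Number the active columns $1,\ldots,a$ so that $1,\ldots,m$ are those of types $X$, $Y$ and $D$. We have $m\ge1$, as $x\neq y$.
The order of these $m$ columns is specified below. The $x$-entry of the image of column $j$ is $j$. Its $y$-entry is
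$$a+1\ \text{ if $j=1$},\qquad j-1\ \text{ if $2\le j\le m$},\qquad j\ \text{ if $j>m$}.$$
Then $x$ and $y$ are forced, with $c_x=a+1$ and $c_y=m$. It suffices to make both $a+1$ and $m$ appear among the $z$-entries of the images.

Say that a column \emph{supplies} a color if this color can be the $z$-entry of its image. Then
\begin{itemize}
\item a column of type $Z$ supplies both $a+1$ and $m$;
\item a column of type $X$ supplies $a+1$ if its number is $1$;
\item a column of type $Y$ supplies $m$ if its number is $m$;
\item a column of type $D$ supplies $a+1$ if its number is not $1$, and supplies $m$ if its number is not $m$.
\end{itemize}
We need two distinct columns, one supplying $a+1$ and the other supplying $m$.
If two columns have type $Z$, we take them. If exactly one has type $Z$, then $m\ge2$.
Any other active column can then be numbered so that it supplies one of the two colors, and the column of type $Z$ supplies the other.

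If no column has type $Z$, then $m=a\ge3$. Since $z\ne x$, there is a column $S$ of type $X$ or $D$. Since $z\ne y$, there is a column $T$ of type $Y$ or $D$.
We can take $S\ne T$, because if they coincide, any other active column can replace one of them.
Give $S$ the number $1$ if it has type $X$, and the number $2$ otherwise. Give $T$ the number $m$ if it has type $Y$, and the unused number from $\{1,2\}$ otherwise.
Then $S$ supplies $a+1$ and $T$ supplies $m$.

Thus the new column has type $D$, and the player deletes an active column of another type. The value of $a$ is unchanged, and the three states remain distinct.
After at most $k$ such rounds, all active columns have type $D$.

\medskip\noindent\emph{Phase 2: $a\ge3$ and all active columns have type $D$.}
Give the $j$-th active column the image $(j,j+1,j+2)$, with entries reduced modulo $a$ to lie in $[a]$.
For each of the three states, the only free color is $a+1$, so the new column has type $E$. The player deletes an active column.
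After at most $k-2$ such rounds, we have $a=2$, and the three states are still distinct.

\medskip\noindent\emph{Phase 3: $a\le2$.}
Choose two columns that include all active ones, and give the other $k-2$ columns the images $(c,c,c)$ for $c=4,\ldots,q$.
As $x$, $y$ and $z$ are distinct, up to exchanging $x$ with $y$ the types of the two columns form one of the six pairs in the following table.
The player uses the images shown. In every line, both $x$ and $y$ are forced.
$$\begin{array}{c|cc|c|c|c}
\text{types}&\multicolumn{2}{c|}{\text{images}}&\text{new column}&\text{type deleted}&\text{result}\\\hline
DD&(1,2,3)&(2,1,3)&(3,3,1)\text{ or }(3,3,2)&D&DZ\\
DZ&(1,2,3)&(3,3,2)&(2,1,1)&Z&DX\\
XZ&(1,2,2)&(3,3,1)&(2,1,3)&Z&DX\\
DX&(2,3,1)&(1,2,2)&(3,1,3)&D&XY\\
XY&(1,3,3)&(3,2,3)&(2,1,1)\text{ or }(2,1,2)&\text{see below}&\text{win}\\
DE&(1,2,3)&(3,3,3)&(2,1,1)\text{ or }(2,1,2)&D&\text{win}
\end{array}$$
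In the line $XY$, suppose first that the new column is $(2,1,1)$. It has type $X$, and deleting the column of type $Y$ gives $z=y$.
If the new column is $(2,1,2)$, it has type $Y$, and deleting the column of type $X$ gives $z=x$.
In the line $DE$, the only active column that remains has type $X$ or $Y$, so again $z\in\{x,y\}$.

The last phase takes at most four rounds, and the total is at most $k+(k-2)+4=2k+2$.
\end{proof}

\subsection{Counting colorings}

We now define a $k$-tree $G_h$ and a $q$-correspondence assignment for it, in which every possible play of the game of length at most $h$ is present.
The construction uses ordered $k$-cliques, called \emph{nodes}. Start with one node of depth $0$, with the identity on each of its edges.
For every node $K=(u_1,\ldots,u_k)$ of depth less than $h$ and every rule $\rho$, add a new vertex $w(K,\rho)$ adjacent to $u_1,\ldots,u_k$,
and let the permutation from $u_j$ to $w(K,\rho)$ be $\rho_j$. The $k$ tuples obtained from $K$ by replacing one entry by $w(K,\rho)$ are
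nodes whose depth is larger by one.

Each node of depth less than $h$ creates $b=k(q!)^k$ new nodes, and so
$$h\le|V(G_h)|\le b^{h+1}.$$
For a coloring $\varphi$ of $G_h$, the \emph{state of $\varphi$ at $K$} is $(\varphi(u_1),\ldots,\varphi(u_k))$.
The color of $w(K,\rho)$ is free for this state under $\rho$.

Let $\Phi$ be a set of colorings of $G_h$. We follow all of them along a branch of the construction, much as one follows the agents in the
population games of Bertrand et al.~\cite{BDGGG}. For a node $K$, let $\dev(K)$ be the minimum, over all pairs of distinct states $x$ and $y$,
of the number of colorings in $\Phi$ whose state at $K$ is neither $x$ nor $y$. Let $\beta=q^{-(3k+2)}$.

\begin{lemma}\label{lemma-contract}
For each node $K$ of depth $p\le h-(2k+2)$, there is a node $K'$ of depth at most $p+2k+2$ with $\dev(K')\le(1-\beta)\dev(K)$.
\end{lemma}
\begin{proof}
We can assume that $\dev(K)>0$. Let $x$ and $y$ attain the minimum, and let $z$ be a most frequent state at $K$ among the other ones.
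Let $\Phi_x$, $\Phi_y$ and $\Phi_z$ consist of the colorings in $\Phi$ with these states at $K$. Then $|\Phi_z|\ge q^{-k}\dev(K)$.

Play the game with the strategy from Lemma~\ref{lemma-game}, keeping track of a current node $J$, initially $K$.
When the player chooses a rule $\rho$, let the opponent answer with a color $c_z$ that the colorings of $\Phi_z$ use most often on $w(J,\rho)$.
This color is free for $z$. Discard from $\Phi_z$ the colorings that give $w(J,\rho)$ another color; at least a $1/q$ fraction of $\Phi_z$ remains.
When the player chooses $i$, replace the $i$-th entry of $J$ by $w(J,\rho)$.

Because $x$ and $y$ are forced, nothing needs to be discarded from $\Phi_x$ or $\Phi_y$: after each round, the colorings of $\Phi_x$, $\Phi_y$ and $\Phi_z$ have
the current states $x$, $y$ and $z$ at $J$. The game ends after at most $2k+2$ rounds, at a node $K'$ where all colorings of
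$\Phi_x\cup\Phi_y\cup\Phi_z$ have one of two states. At this point $|\Phi_z|\ge q^{-(2k+2)}q^{-k}\dev(K)=\beta\dev(K)$, and thus
$$\dev(K')\le\dev(K)-|\Phi_z|\le(1-\beta)\dev(K).\qedhere$$
\end{proof}

\begin{lemma}\label{lemma-many}
Let $t\ge1$ and $h=(2k+2)t+1$. If each vertex of $G_h$ has color $1$ in some coloring from $\Phi$, then $|\Phi|\ge e^{\beta t}$.
\end{lemma}
\begin{proof}
Suppose that $|\Phi|<e^{\beta t}$. Applying Lemma~\ref{lemma-contract} $t$ times, starting from the node of depth $0$, we find a node $K$ of depth less than $h$ with
$$\dev(K)\le(1-\beta)^t|\Phi|<1.$$
Hence there are states $x$ and $y$ such that every coloring in $\Phi$ has state $x$ or $y$ at $K$.
Since $k\ge2$, there is a rule $\rho$ with $\rho_1(x_1)=\rho_2(y_2)=1$. Under $\rho$, the color $1$ is free for neither $x$ nor $y$.
So no coloring in $\Phi$ gives the color $1$ to $w(K,\rho)$, a contradiction.
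\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\gamma=\beta/((4k+8)\ln b)$. For $t\ge1$, let $h=(2k+2)t+1$ and $n=|V(G_h)|$.
Then $n\le b^{h+1}\le b^{(2k+4)t}$, and so $n^{2\gamma}\le e^{\beta t}$.
If $G_h$ with its correspondence assignment is $n^{-\gamma}$-flexible, then Lemmas~\ref{lemma-cover} and~\ref{lemma-many} give
$$n^{2\gamma}\le e^{\beta t}\le1+n^{\gamma}\ln n.$$
Since $n\ge h$, this fails for all sufficiently large $t$.
\end{proof}

\end{document}
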